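\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\bs}{\setminus}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The optimal exponent for the Betti numbers of Hausdorff limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L\sub\R^n$ be a Hausdorff limit of compact semialgebraic sets, each described by $s$ polynomials of degree at most $d$. We prove that $b_k(L)\le C_n(sd)^{(k+1)(n-k)}$, and that this order of growth is attained for all $0\le k<n$. The exponent previously known, due to Zell, was $(k+1)n$. The same optimal exponent holds for limits of Boolean combinations of $s$ members of any family definable in an o-minimal structure. We also show that in Zell's o-minimal inequality, the $p$-th expanded diagonal can be replaced by affine slices of codimension $kp$. This lowers the effective bounds in the Pfaffian case.
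\end{abstract}

\section*{Introduction}

Fix an o-minimal expansion of the real field. Let $A\sub\R^{n+r}$ be a bounded definable set with compact fibers $A_a\sub\R^n$, and let $L$ be the Hausdorff limit of a sequence of fibers. The set $L$ is definable (see~\cite{LS}), but it comes with no simple defining formula. To control its topology, Zell~\cite{Z} introduced the expanded diagonals
\[
D^p_a(\delta)=\Big\{(x_0,\dots,x_p)\in (A_a)^{p+1}\ \Big|\ \sum_{i<j}|x_i-x_j|^2\le\delta\Big\},
\]
and proved that for suitable $a$ and $\delta>0$,
\begin{equation}\label{eq:zell}
b_k(L)\le\sum_{p+q=k}b_q(D^p_a(\delta)).
\end{equation}
For fibers described by $s$ polynomials of degree at most $d$, he deduced the bound $O(k^2s^2d)^{(k+1)n}$.

The later estimates of Gabrielov and Vorobjov~\cite{GV}, inserted in~\eqref{eq:zell}, replace $s^2$ by $s$. Zell~\cite{Zrc} extended his results to general relative closures, and Barone and Basu~\cite{BB} developed the method to count homotopy types of limits. To our knowledge, the exponent $(k+1)n$, which is the number of variables of $D^k_a(\delta)$, has not been lowered.

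\subsection*{Main results}

We determine the exact exponent. Throughout, $0\le k<n$, since the other Betti numbers of $L$ vanish.

\begin{theorem}\label{th:main}
Let $L\sub\R^n$ be the Hausdorff limit of a sequence of compact sets $X_i$.
\begin{itemize}
\item[(a)] If each $X_i$ is defined by a quantifier-free formula on at most $s$ polynomials of degree at most $d$, then
\[
b_k(L)\le C\,(sd)^{(k+1)(n-k)},
\]
where $C$ depends only on $n$.
\item[(b)] If each $X_i$ is a Boolean combination of at most $s$ members of a definable family $\mathcal T$ of subsets of $\R^n$, then
\[
b_k(L)\le C\,s^{(k+1)(n-k)},
\]
where $C$ depends only on $\mathcal T$.
\item[(c)] Whenever $sd\ge12n^2$, there is a limit as in (a) with
\[
b_k(L)\ge\big(sd/(24n^2)\big)^{(k+1)(n-k)}.
\]
\end{itemize}
\end{theorem}

Thus (a) is optimal in $s$ and $d$ simultaneously, and (b) is optimal already for half-spaces. For fixed $n$, the largest total Betti number of a limit as in (a) has order $(sd)^{\lfloor(n+1)^2/4\rfloor}$, whereas~\eqref{eq:zell} gives the exponent $n^2$.

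Our second result refines~\eqref{eq:zell} for an arbitrary definable family.

\begin{theorem}\label{th:slice}
Let $A$ and $L$ be as at the beginning of the introduction. For each $k$, there are a linear surjection $\pi:\R^n\to\R^k$, vectors $v_0,\dots,v_k\in\R^k$, a parameter $a$ and $\delta>0$ such that
\[
b_k(L)\le\sum_{p+q=k}\ \sum_{\mathbf j\in\{0,\dots,k\}^{p+1}}b_q\big(D^p_a(\delta)\cap E_{\mathbf j}\big),
\]
where $E_{\mathbf j}=\{\pi(x_0)+v_{j_0}=\dots=\pi(x_p)+v_{j_p}\}$ is an affine subspace of codimension $kp$.
\end{theorem}

\subsection*{Application to the Pfaffian structure}

We use the format $(n,\ell,\alpha,\beta,s)$ of~\cite{Z}: it stands for $s$ functions of degree at most $\beta$ in a Pfaffian chain of length $\ell$ and degree $\alpha$. The Pfaffian bound of~\cite{Z} has exponent $2(k+1)n$ in $s$ and $(k+1)(n+\ell)$ in $\alpha+\beta$. Theorem~\ref{th:slice} lowers both.

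\begin{corollary}\label{cor}
Let $N=(k+1)n-k^2$. If the fibers of $A$ are semi-Pfaffian of format $(n,\ell,\alpha,\beta,s)$, given by a definable family of functions in chains defined on $\R^n$, then
\[
b_k(L)\le 2^{\ell^2(k+1)^2/2}\,s^N\,O\big((k+1)^3n(\alpha+\beta)\big)^{N+(k+1)\ell}.
\]
In the situation of Theorem~\ref{th:main}(a), $b_k(L)\le O((k+1)^2sd)^N$. The implied constants are absolute.
\end{corollary}

This applies in particular to Gabrielov's relative closures $(X,\varnothing)_0$ of such families. For a fixed chain on any definable domain and fixed $\beta$, Theorem~\ref{th:main}(b) lowers the exponent of $s$ further, to $N-k$. We do not claim that the exponent of $\alpha+\beta$, or the codimension in Theorem~\ref{th:slice}, is optimal.

\subsection*{Organization of the paper}

Section~\ref{s:red} puts the sets $X_i$ in general position and explains the strategy for Theorem~\ref{th:main}. Section~\ref{s:filt} constructs a filtration of $\R^n$, which is used in section~\ref{s:comp} to compare $L$ with partial thickenings of the $X_i$. Theorem~\ref{th:slice} is proved in section~\ref{s:slice}. Section~\ref{s:est} contains the counting arguments and the proofs of Theorem~\ref{th:main} and Corollary~\ref{cor}.

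\section{Reduction to general position and strategy}\label{s:red}

\subsection{Background}

We use \v Cech cohomology with coefficients in a field $\F$. Theorem~\ref{th:slice} is proved for every $\F$. For the upper bounds of Theorem~\ref{th:main} we take $\F$ finite, which implies them for all fields by the universal coefficient theorem. Write $b_c(S)=\sum_q\dim H^q_c(S)$. The following facts are standard.

\begin{itemize}
\item[(T1)] For a compact pair, $H^*(K,K')=H^*_c(K\bs K')$. If $S'$ is closed in a locally compact set $S$, each of $b_c(S)$, $b_c(S')$, $b_c(S\bs S')$ is at most the sum of the other two. If $S'$ is also open, $H_c^*(S')$ is a direct summand of $H_c^*(S)$.
\item[(T2)] $H^*$ turns decreasing intersections of compact pairs into direct limits, and $H^*_c$ does the same for increasing unions of open sets. Uniform bounds on Betti numbers therefore pass to such limits.
\item[(T3)] Let $W^0,\dots,W^{k+1}$ be compact spaces with face maps, and let $|W|$ be obtained by gluing the products of $W^p$ with the $p$-simplex. For a closed subsystem $W'$, filtering by $p$ gives
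\[
b_j(|W|,|W'|)\le\sum_{p+q=j}b_q(W^p,W'^p).
\]
If $W^p$ is the $(p+1)$-fold fibered power of a continuous surjection $W^0\to Y$, then $|W|\to Y$ induces isomorphisms in degrees at most $k$, by the Vietoris--Begle theorem. The same holds for pairs by the five lemma. This is cohomological descent~\cite{De,GVZ}.
\end{itemize}

We use o-minimal dimension theory~\cite{vdD} freely, together with two further results.

\begin{itemize}
\item[(O1)] The Hausdorff limits of a uniformly bounded definable family of compact sets form a definable family~\cite{LS}. Each is the limit of a definable one-parameter subfamily~\cite[\S1]{Z}. In particular, a limit of members of dimension at most $j$ has dimension at most $j$.
\item[(O2)] Let $H\sub\R^n$ be definable of dimension less than $n$. Call $\sigma\in\R^n$ \emph{good} for $H$ if $\{t\in\R\mid x+t\sigma\in H\}$ is finite for every $x$. The vectors that are not good form a definable set with empty interior~\cite[Ch.~7, \S4]{vdD}.
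\end{itemize}

Fix a non-principal ultrafilter on the indices $i$. ``Almost all $i$'' refers to this ultrafilter. Along it, every uniformly bounded sequence of compact sets $K_i$ has a Hausdorff limit $\lim K_i$, possibly empty.

\subsection{Perturbing the sets}\label{s:pert}

We call (a) and (b) of Theorem~\ref{th:main} the \emph{algebraic} and the \emph{definable} case. The letter $C$ denotes constants depending only on $n$ in the first case, and only on $\mathcal T$ in the second. After a dilation, all the $X_i$ lie in the open unit ball.

Suppose that $X=X_i$ is given by a quantifier-free formula on continuous functions $f_1,\dots,f_s$. As in~\cite{GV}, we use two thresholds $\tau>\tau'\ge0$. Let $X(\tau,\tau')$ be the set of points of the closed unit ball that satisfy, for some sign vector $\varsigma$ realized on $X$,
\[
\varsigma_\nu f_\nu\ge\tau\ \text{ if }\varsigma_\nu\ne0,\qquad |f_\nu|\le\tau'\ \text{ if }\varsigma_\nu=0 .
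\]
As $\tau'\to0$ this set decreases to $X(\tau,0)$, which increases to $X$ as $\tau\to0$. Choose $\tau$ small, and then $\tau'>0$ much smaller. Every compact set $X'$ with
\begin{equation}\label{eq:sandwich}
X(2\tau,0)\sub X'\sub X(\tau/2,2\tau')
\end{equation}
is then in the open ball and as close to $X$ as we wish. So we may replace each $X_i$ by such a set without changing $L$.

\emph{Definable case.} The total space of $\mathcal T$ is a Boolean combination of closed definable sets, and each of these is the zero set of a definable $C^1$ function~\cite[Appendix~C]{DM}. After multiplying $s$ by a constant, we may thus take the $f_\nu$ in a fixed definable family of $C^1$ functions. In the description of $X(\tau,\tau')$, add to each of the $4s$ functions $\pm f_\nu-\tau$, $\tau'\pm f_\nu$ its own small polynomial of degree at most $2n$. The resulting set satisfies~\eqref{eq:sandwich}. We rename the new functions $f_1,\dots,f_s$, and the new set $X_i$.

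\emph{Algebraic case.} Let $\Pi$ be the product of the same $4s$ functions, unperturbed. Let $X^\circ$ be defined like $X(\tau,\tau')$, with strict inequalities. Then $\Pi$ vanishes on $\partial X^\circ$, and $\Pi^2\ge2c$ on $X(2\tau,0)$ for some $c>0$. Let $F$ be $\Pi^2-c$ plus a small polynomial of degree at most $2n$. The set $X^\circ\cap\{F\ge0\}$ is compact, is open in $\{F\ge0\}$, and satisfies~\eqref{eq:sandwich}. We rename it $X_i$, and write $d$ in place of $8nsd$. There is now a single function $f_1=F$, of degree at most $d$.

In both cases, the following holds.
\begin{itemize}
\item[(S)] Near any of its points $x$, the set $X_i$ contains the common zero set of those $f_\nu$ that vanish at $x$.
\end{itemize}
Put $\gamma=d^{n-k}$ in the algebraic case and $\gamma=s^{n-k}$ in the definable case. Our goal is the inequality $b_k(L)\le C\gamma^{k+1}$.

\subsection{Polar sets}

Let $m=n-k-1$ and $[m]=\{1,\dots,m\}$. Given independent integer vectors $e_1,\dots,e_m$, put $Q=\sum_j[-1,1]e_j$. Let $\Lambda_r$ be the space of $r$-tuples in $\R^n$ whose differences lie in the span of $Q$. It has dimension $k+1+rm$. For $J\sub[m]$ and $I\sub\{1,\dots,s\}$ with $1\le|I|\le|J|+1$, the functions describing $X_i$ define a \emph{polar set}
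\[
P_i^{J,I}=\big\{|x|\le1\ \big|\ f_\nu(x)=0\ (\nu\in I),\ \operatorname{rank}\big(\partial_{e_j}f_\nu(x)\big)_{\nu\in I,\,j\in J}<|I|\big\}.
\]

\begin{lemma}\label{l:gen}
The perturbations can be chosen so that, for all $i$ and all $e_1,\dots,e_m$:
\begin{itemize}
\item[(P1)] $\dim P_i^{J,I}\le n-|J|-1$;
\item[(P2)] for $1\le r\le k$, the tuples of pairwise distinct points in $\Lambda_r\cap\prod_{a=1}^rP_i^{[m],I_a}$ form a set of dimension at most $k+1-r$.
\end{itemize}
In the algebraic case, the $|J|+1$ equations in (P1), and the $r(m+1)$ equations on $\Lambda_r$ in (P2), have independent differentials along these sets.
\end{lemma}

\begin{proof}
The condition $x\in P_i^{J,I}$ has codimension $|I|+(|J|-|I|+1)=|J|+1$ in the $1$-jets at $x$. Polynomials of degree at most $2n$ realize arbitrary $1$-jets at any $n$ distinct points. So the incidence set of points (resp.\ tuples) and perturbations has codimension at least $|J|+1$ (resp.\ $r(m+1)$). Its fibers have the stated dimensions outside a null set of perturbations. In the algebraic case, the equations define a submersion of the product space, and we apply Sard's theorem. There are only countably many conditions to satisfy.
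\end{proof}

Once the $e_j$ are chosen, we set
\[
P_i=X_i\cap\bigcup_IP_i^{[m],I},\qquad Z=\lim P_i\sub L .
\]

The strategy is to thicken $X_i$ in only $m$ directions. Descent bounds $b_k(X_i+\e Q)$ using subsets of $\Lambda_{p+1}$ for $p\le k$, and $\dim\Lambda_{k+1}=(k+1)(n-k)$. This thickening does not close all the gaps that close in the limit, but it fails only along $Z$. On each piece of a suitable filtration of $Z$, the resulting error injects into the corresponding error for $P_i$. The latter can be estimated because $P_i$ has dimension at most $k$.

\section{Construction of a filtration}\label{s:filt}

\subsection{The boundary of a thickened set}

In the algebraic case, Lemma~\ref{l:gen} and B\'ezout's inequality place $P_i^{J,I}$ in a complex variety of dimension $n-|J|-1$ and degree at most $d^{|J|+1}$. Its image under a linear map to $\R^{n-|J|}$ thus lies in a real hypersurface of at most that degree. Normalizing the equation and passing to the limit, we obtain:
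\begin{itemize}
\item[(D)] For every linear map $\varpi:\R^n\to\R^{n-|J|}$, some non-zero real polynomial of degree at most $d^{|J|+1}$ vanishes on $\varpi(\lim P_i^{J,I})$.
\end{itemize}

For $J\ne[m]$, we define a closed set $H^{J,I}$ of dimension less than $n$ that contains $\lim P_i^{J,I}+\operatorname{span}(e_j)_{j\in J}$. In the definable case it is this sum itself; its dimension is controlled by (O1) and (P1). In the algebraic case it is the zero set of the polynomial $g_J$ on $\R^n$ obtained from (D) by projecting along that span. We make these choices so that they depend only on $(e_j)_{j\in J}$. As the $e_j$ vary, the sets $H^{J,I}$ stay in one definable family.

Let $S_J$ be the set of vectors $\sum_{j\notin J}\pm e_j$.

\begin{lemma}\label{l:dir}
The $e_j$ can be chosen so that, for all $J\ne[m]$ and all $I$, every $\sigma\in S_J$ is good for $H^{J,I}$.
\end{lemma}

\begin{proof}
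A cell of dimension less than $n$ projects injectively to a coordinate hyperplane. By (O2) and uniform cell decomposition, any translate of the grid $\{1,\dots,w\}^n$ therefore contains only $O(w^{n-1})$ vectors that are not good for $H^{J,I}$, uniformly in the $e_j$.

Choose the $e_j$ independently and uniformly in this grid. Given $J$, $I$ and the signs defining $\sigma$, pick $j\notin J$ and condition on the vectors other than $e_j$. Then $H^{J,I}$ is fixed and $\sigma$ is uniform in a translate of the grid. So each requirement fails with probability $O(1/w)$, and so does linear independence. Take $w$ large.
\end{proof}

We fix such vectors from now on, and put
\[
\Sigma_\e=\bigcup_{J\ne[m]}\ \bigcup_I\ \bigcup_{\sigma\in S_J}(H^{J,I}+\e\sigma).
\]

\begin{lemma}\label{l:bd}
Let $\e>0$, and let $K$ be a compact set disjoint from $\Sigma_\e$. For almost all $i$,
\[
K\cap\partial(X_i+\e Q)\sub P_i+\e Q .
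\]
\end{lemma}

\begin{proof}
Write a boundary point as $x=x'+\e\sum q_je_j$, with $x'\in X_i$ and $|q_j|\le1$. Let $J=\{j\mid |q_j|<1\}$, and consider the rows $(\partial_{e_j}f_\nu(x'))_{j\in J}$ for the functions vanishing at $x'$. If they were independent, then by (S), $X_i$ would contain a $C^1$ manifold through $x'$ transverse to $\operatorname{span}(e_j)_{j\in J}$. The point $x$ would then be interior to $X_i+\e Q$.

A minimal dependent set $I$ of rows thus gives $x'\in P_i^{J,I}$. If $J=[m]$, we are done. Otherwise $x$ lies in
\[
P_i^{J,I}+\e\sigma+\e\sum_{j\in J}[-1,1]e_j
\]
for some $\sigma\in S_J$. The limit of these compact sets lies in $\Sigma_\e$, so they miss $K$ for almost all $i$.
\end{proof}

\subsection{The filtration and its neighborhoods}\label{s:V}

We construct a finite chain of closed definable sets $\R^n=V_0\supseteq V_1\supseteq\dots\supseteq\varnothing$, and a similar chain $V^\eta_\mu$ for each $\eta>0$, with two properties.
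\begin{itemize}
\item[(F1)] A compact subset of $V_\mu\bs V_{\mu+1}$ misses $\Sigma_\e$ for all small $\e>0$.
\item[(F2)] $V^\eta_\mu$ is a neighborhood of $V_\mu$. A compact set that misses $V_\mu$ also misses $V^\eta_\mu$ for all small $\eta$.
\end{itemize}

\emph{Algebraic case.} The set $\Sigma_\e$ is the zero set of
\[
\prod_{J\ne[m]}\ \prod_{\sigma\in S_J}g_J(x-\e\sigma)=\sum_{\mu\ge0}\e^\mu h_\mu(x),\qquad\deg h_\mu\le C\gamma .
\]
By Lemma~\ref{l:dir}, the $h_\mu$ have no common real zero. Put $V_\mu=\{h_0=\dots=h_{\mu-1}=0\}$. On a compact subset of $V_\mu\bs V_{\mu+1}$ the product equals $\e^\mu(h_\mu+O(\e))$, which gives (F1). Orders of vanishing play a similar part in McCallum's delineability theorem~\cite{Mc}.

The length of this chain grows with $d$. To avoid paying for each step separately, we encode the whole chain in one rational function of degree at most $C\gamma$:
\begin{equation}\label{eq:theta}
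\theta_\eta=\frac12+\frac{\sum_\mu\mu\,\eta^\mu h_\mu^2}{\sum_\mu\eta^\mu h_\mu^2},\qquad V^\eta_\mu=\{\theta_\eta\ge\mu\}.
\end{equation}
On $V_\mu$ we have $\theta_\eta\ge\mu+\frac12$. On a compact set disjoint from $V_\mu$, the sum $\sum_{\nu<\mu}h_\nu^2$ has a positive lower bound, so $\theta_\eta\le\mu-\frac12+O(\eta)$. This gives (F2).

\emph{Definable case.} For each $H=H^{J,I}$ and $\sigma\in S_J$, put $H_0=\R^n$. Inductively, let $H_{j+1}$ be the set of $x$ such that $(x,0)$ lies in the closure of
\[
\{(x,\e)\mid\e>0,\ x\in H_j\cap(H+\e\sigma)\}.
\]
Since $\sigma$ is good, this set has finite fibers over $H_j$. Its frontier therefore has dimension less than $\dim H_j$. So the $H_j$ are closed and decreasing, and $H_{n+1}=\varnothing$. By construction, a compact subset of $H_j\bs H_{j+1}$ misses $H+\e\sigma$ for small $\e$.

Let $\Gamma_1,\dots,\Gamma_N$ be all the sets so obtained. We have $N\le C\gamma$, and by (O1) they belong to a definable family depending only on $\mathcal T$. List the subsets $B_0,B_1,\dots$ of $\{1,\dots,N\}$ by non-decreasing cardinality, and put
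\[
V_\mu=\bigcup_{\mu'\ge\mu}\ \bigcap_{\nu\in B_{\mu'}}\Gamma_\nu .
\]
Then $V_\mu\bs V_{\mu+1}$ is the \emph{atom} $\bigcap_{\nu\in B_\mu}\Gamma_\nu\bs\bigcup_{\nu\notin B_\mu}\Gamma_\nu$, and (F1) follows. Define $V_\mu^\eta$ in the same way from the closed $\eta$-neighborhoods $\Gamma_\nu^\eta$. Property (F2) holds by compactness.

\section{Comparison with the thickened sets}\label{s:comp}

Put $Z_\mu=Z\cap V_\mu$ and $P^\eta_{i,\mu}=P_i\cap V^\eta_\mu$.

\begin{proposition}\label{p:comp}
We have $b_k(L)\le\mathrm I+\mathrm{II}+\mathrm{III}$, where
\begin{align*}
\mathrm I&=\sup_{i,\e}\ b_k(X_i+\e Q),\qquad
\mathrm{II}=\sum_\mu b_k(Z_\mu,Z_{\mu+1}),\\
\mathrm{III}&=\sup_{i,\e,\eta}\ \sum_\mu b_{k-1}\big(P^\eta_{i,\mu}+\e Q,\ P^\eta_{i,\mu+1}+\e Q\big).
\end{align*}
\end{proposition}

\begin{proof}
We use an elementary version of nearby cycles. For vector spaces $E_i$, let $[E_i]$ be their product modulo the sequences that vanish for almost all $i$. This operation is exact. As $\F$ is finite, if the dimensions of the $E_i$ are bounded, then $\dim[E_i]=\dim E_i$ for almost all $i$.

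For a compact pair $K\supseteq K'$ in $\R^n$, consider the triples $(U,U',\e)$, where $\e>0$ and $U\supseteq U'$ are compact semialgebraic neighborhoods of $K$ and $K'$. They form a directed set under shrinking. With $Y_i=X_i+\e Q$, define
\begin{align*}
G^q_X(K,K')&=\varinjlim\ \big[H^q(U\cap Y_i,\ U'\cap Y_i)\big],\\
R^q_X(K,K')&=\varinjlim\ \big[H^q(U,\ U'\cup(U\cap Y_i))\big]=\varinjlim\ \big[H^q_c((U\bs U')\bs Y_i)\big].
\end{align*}
Define $G_P^q$ and $R_P^q$ in the same way from $P_i+\e Q$. The exact sequence of a triple and (T2) give exact sequences
\begin{gather}
G^{q-1}(K,K')\to R^q(K,K')\to H^q(K,K')\to G^q(K,K'),\label{eq:ex1}\\
R^q(K,K')\to R^q(K,K'')\to R^q(K',K'')\qquad(K''\sub K'),\label{eq:ex2}
\end{gather}
for either subscript. Any neighborhood of $L$ contains $Y_i$ for small $\e$ and almost all $i$. Hence $\dim G_X^k(L,\varnothing)\le\mathrm I$, and
\begin{equation}\label{eq:start}
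b_k(L)\le\mathrm I+\dim R^k_X(L,Z)+\sum_\mu\dim R^k_X(Z_\mu,Z_{\mu+1}).
\end{equation}

\emph{Step 1: $R^k_X(L,Z)=0$.} Fix a triple $(U,U',\e)$ and a point $x\in L\bs Z$. By (F1), there is $\e'\le\e$ with $x\notin\Sigma_{\e'}\cup(Z+\e'Q)$. Take a closed ball $B\sub U$ centered at $x$ and disjoint from this closed set. For almost all $i$, the ball meets $X_i$, and it misses $\partial(X_i+\e'Q)$ by Lemma~\ref{l:bd}. Hence $B\sub X_i+\e Q$.

Cover $L\bs\operatorname{int}U'$ by the interiors of finitely many such balls, and shrink $U$ to their union with $U'$. Then $(U\bs U')\bs Y_i$ is empty for almost all $i$.

\emph{Step 2: the natural map $R^k_X(Z_\mu,Z_{\mu+1})\to R^k_P(Z_\mu,Z_{\mu+1})$ is injective.} Fix a triple. By (F1), we can decrease $\e$ so that the compact set $Z_\mu\bs\operatorname{int}U'$ misses $\Sigma_\e$. Let $U_0\sub U$ be a compact semialgebraic neighborhood of that set which also misses $\Sigma_\e$, and shrink $U$ to $U'\cup U_0$. By Lemma~\ref{l:bd}, for almost all $i$, the set $(U\bs U')\bs(P_i+\e Q)$ does not meet $\partial(X_i+\e Q)$. Its subset $(U\bs U')\bs(X_i+\e Q)$ is therefore open and closed in it. By (T1), the map is injective for a cofinal set of triples, and hence in the limit.

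\emph{Step 3: $\sum_\mu\dim G^{k-1}_P(Z_\mu,Z_{\mu+1})\le\mathrm{III}$.} Fix a triple $(U_\mu,U'_\mu,\e_\mu)$ for each $\mu$. By (F2), there is one $\eta$ such that, for all $\mu$,
\[
Z\cap V_\mu^\eta\sub\operatorname{int}U_\mu,\qquad Z\cap V_{\mu+1}^\eta\sub\operatorname{int}U'_\mu .
\]
Next take $\e\le\min\e_\mu$ small, and smaller neighborhoods $(\tilde U_\mu,\tilde U'_\mu)$ with $\tilde U_\mu+\e Q\sub V_\mu^\eta$ and $\tilde U'_\mu+\e Q\sub V_{\mu+1}^\eta$. Since $\lim P^\eta_{i,\mu}\sub Z\cap V^\eta_\mu$, we have for almost all $i$
\[
\tilde U_\mu\cap(P_i+\e Q)\ \sub\ P^\eta_{i,\mu}+\e Q\ \sub\ U_\mu\cap(P_i+\e_\mu Q),
\]
and likewise for $\tilde U'_\mu$, $P^\eta_{i,\mu+1}$ and $U'_\mu$. The transition maps to the triples $(\tilde U_\mu,\tilde U_\mu',\e)$ thus factor through the cohomology of the pairs appearing in $\mathrm{III}$. So the sum of their ranks is at most $\mathrm{III}$. As the initial triples were arbitrary, the claim follows.

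By Step 2 and~\eqref{eq:ex1},
\[
\dim R^k_X(Z_\mu,Z_{\mu+1})\le b_k(Z_\mu,Z_{\mu+1})+\dim G_P^{k-1}(Z_\mu,Z_{\mu+1}).
\]
Insert this in~\eqref{eq:start} and use Steps 1 and 3.
\end{proof}

\section{Slices of the expanded diagonals}\label{s:slice}

This section is independent of the two previous ones. We thicken in one more direction and add $k+1$ translates, so that no class of $H^k(L)$ is lost. The last step follows the approach of~\cite{Z,BB}.

\begin{proof}[Proof of Theorem~\ref{th:slice}]
By (O1), $L$ is the limit as $\lambda\to0$ of a definable family $(X_\lambda)_{0<\lambda<1}$ of fibers of $A$. Let $K$ be the $k$-skeleton of a definable triangulation of $L$, so that $H^k(L)\to H^k(K)$ is injective. By repeated use of (O2), there are orthonormal coordinates $(t,y)\in\R^k\times\R^{n-k}$ such that $\pi(t,y)=t$ has finite fibers on $K$. In this proof, $Q=\{0\}\times[-1,1]^{n-k}$, and $Q^\circ$ is its relative interior.

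Let $\psi:\mathcal N\to L$ be a retraction of an open neighborhood. Choose $\delta$ so that $\mathcal N$ contains the $3\sqrt\delta$-neighborhood of $L$, and then $\e$ with $(1+2\sqrt n)\e\le\sqrt\delta/(2k+4)$. We say that $Y\sub\mathcal N$ \emph{detects} $H^k(L)$ if $\psi^*:H^k(L)\to H^k(Y)$ is injective.

\emph{Step 1: the interior $\Omega$ of $K+\e Q$ detects $H^k(L)$.} The map $\phi:K\times Q^\circ\to\mathcal N$, $(x,q)\mapsto x+\e q$, has finite fibers. For the sheaf $\mathcal F=\phi_!\F$, we therefore have $H^*_c(\mathcal N,\mathcal F)=H^*_c(K\times Q^\circ)$ as modules over $H^*(\mathcal N)$. Let $u$ be the pull-back of a generator of $H_c^{n-k}(Q^\circ)$, and let $0\ne\xi\in H^k(L)$. Since $\phi$ is homotopic to the projection onto $K$, the K\"unneth formula gives $\psi^*\xi\cdot u\ne0$ in $H^n_c(\mathcal N,\mathcal F)$.

Poincar\'e--Verdier duality~\cite[Ch.~III]{KS} identifies the dual of $H^n_c(\mathcal N,\mathcal F)$ with $\operatorname{Hom}(\mathcal F,\F_{\mathcal N})$. So some morphism $\chi:\mathcal F\to\F_{\mathcal N}$ does not kill this class. The image of $\chi$ is a subsheaf of the constant sheaf of rank one. It is thus the constant sheaf on an open set, extended by zero. That open set lies in the image of $\phi$, and hence in $\Omega$. So $\chi(u)$ comes from $H_c^{n-k}(\Omega)$, and its product with $\psi^*\xi$ is not zero. Therefore $\psi^*\xi|_\Omega\ne0$.

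As $H^k(L)$ has finite dimension, some compact polyhedron $\Omega_0\sub\Omega$ also detects it.

\emph{Step 2: there is a definable $B\sub\R^k$, with $\dim B<k$, such that each point of $L\bs\pi^{-1}(B)$ has a neighborhood contained in $X_\lambda+\e Q$ for all small $\lambda$.} Cover the projection of $L$ to $\R^{n-k}$ by finitely many open cubes $c$ of side $\e$. Let
\[
\Gamma_c=\{(t,\lambda)\mid X_\lambda\cap(\{t\}\times c)\ne\varnothing\}.
\]
The boundary of $\Gamma_c$ in $\R^k\times(0,1)$ has dimension at most $k$. Let $B$ be the set of $t$ such that $(t,0)$ lies in the closure of one of these boundaries. Then $\dim B<k$.

If $(t,y)\in L$, $y\in c$ and $t\notin B$, some open box $T\times(0,\lambda_0)$ with $t\in T$ misses the boundary of $\Gamma_c$. This box meets $\Gamma_c$ because $X_\lambda\to L$, so it is contained in $\Gamma_c$. Hence $T\times c\sub X_\lambda+\e Q$ for $\lambda<\lambda_0$.

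\emph{Step 3: translates.} The tuples $(v_0,\dots,v_k)$ with $\bigcap_j(B+v_j)\ne\varnothing$ form a set of dimension at most $k+(k+1)(k-1)<k(k+1)$. Choose a tuple outside it, so small that $|v_j|\le\e$ and $\Omega_0-v_j\sub\Omega$. Here we identify $\R^k$ with $\R^k\times\{0\}$. For each $x\in\Omega_0$, some $x-v_j$ lies in $(L\bs\pi^{-1}(B))+\e Q$. By Step 2 and compactness,
\[
\Omega_0\sub Y:=\bigcup_j(X_\lambda+v_j+2\e Q)
\]
for small $\lambda$. Fix such a $\lambda$ with $X_\lambda$ within $\sqrt\delta$ of $L$, and write $X_\lambda=A_a$. Then $Y\sub\mathcal N$ detects $H^k(L)$.

\emph{Step 4: descent.} For $p\le k+1$, let $W^p$ be the $(p+1)$-fold fibered power of the surjection $A_a\times\{0,\dots,k\}\times2\e Q\to Y$. Let $\tilde W^p$ be the disjoint union of the sets $D^p_a(\delta)\cap E_{\mathbf j}$. Deleting an entry gives face maps on both. By the choice of $\e$, forgetting the $Q$-coordinates defines a map $|W|\to|\tilde W|$. Taking convex combinations of $x_0,\dots,x_p$ defines a map $|\tilde W|\to\mathcal N$.

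Their composite is homotopic to $|W|\to Y\sub\mathcal N$ along straight segments, which stay within $\sqrt\delta$ of $x_0$. By (T3), $H^k(L)\to H^k(|W|)$ is therefore injective. It factors through $H^k(|\tilde W|)$, so
\[
b_k(L)\le b_k(|\tilde W|)\le\sum_{p+q=k}b_q(\tilde W^p).\qedhere
\]
\end{proof}

\section{Effective estimates and optimality}\label{s:est}

\subsection{Two counting lemmas}

The first lemma is a version with compact supports of Basu's bound for definable arrangements~\cite{B10}.

\begin{lemma}\label{l:arr}
Let $M$ be compact of dimension at most $j$, and let $\Gamma_1,\dots,\Gamma_N$ be closed, with $N\ge1$. Assume that all these sets belong to a fixed definable family. Then $\sum_Sb_c(M\cap S)\le CN^j$, where $S$ runs over the atoms of the $\Gamma_\nu$, and $C$ depends only on the family.
\end{lemma}

\begin{proof}
Discard the empty $\Gamma_\nu$, and let $d_\nu$ be the distance to $\Gamma_\nu$. By (T2), we may replace $\Gamma_\nu$ by $\{d_\nu\le\eta_\nu\}$ for small generic $\eta_\nu>0$. Then $M_B=M\cap\{d_\nu=\eta_\nu\ (\nu\in B)\}$ has dimension at most $j-|B|$.

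Split a locally compact set $S$ into $S_<$, $S_=$, $S_>$ according to the sign of $d_\nu-\eta_\nu$. By (T1),
\[
b_c(S_<\cup S_=)+b_c(S_>)\le b_c(S\bs S_=)+b_c(S_=)\le b_c(S)+2b_c(S_=).
\]
By induction on $N$, the sum is at most $\sum_{|B|\le j}2^{|B|}b_c(M_B)$. These sets $M_B$ lie in a fixed definable family, so their Betti numbers are uniformly bounded.
\end{proof}

The second lemma applies the Thom--Milnor method to all steps of a filtration at once.

\begin{lemma}\label{l:morse}
Let $W\sub\C^N$ be an algebraic set of pure dimension $j$. Let $S\sub W\cap\R^N$ be given by $l$ simultaneous polynomial inequalities, strict or not, of degree at most $\kappa$. Assume that $N-j$ real polynomials of degree at most $\kappa$ vanish on $W$ and have independent differentials along $S$. Let $\theta$ be a quotient of real polynomials of degree at most $\kappa$, with positive denominator. Then
\[
\sum_{\mu\in\mathbb Z}b_c\big(S\cap\{\mu\le\theta<\mu+1\}\big)\le C(N,l)\,\deg W\cdot\kappa^j .
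\]
\end{lemma}

\begin{proof}
It is enough to bound each finite partial sum. The real points of $W$ at which the differentials are independent form a $j$-manifold $W^\circ\supseteq S$, near which $W$ is cut out by the given polynomials.

By (T2), we may add an inequality $|x|^2<R$ with $R$ large, and replace each strict inequality $q>0$ by $q>\eta_q$ with $\eta_q>0$ small. Making all inequalities weak now gives a compact subset of $W^\circ$. By (T2) again, we may replace each of the original weak inequalities $q\ge0$ by $q\ge-\eta_q$, keeping this property. For generic constants, Sard's theorem shows that the compact set is a manifold with corners. By (T1), we may treat $q\ge\eta_q$ and $q=\eta_q$ in place of $q>\eta_q$. It thus suffices to bound, for each closed face $M$,
\begin{equation}\label{eq:morse}
\sum_\mu\dim H^*\big(M\cap\{\theta\ge\mu\},\ M\cap\{\theta\ge\mu+1\}\big).
\end{equation}

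By (T2), we may add to $\theta$ a small generic affine function that is positive on $M$. Then $\theta$ is a Morse function on the manifold with corners $M$, and no critical value is an integer. Crossing a critical point of the restriction to an open face attaches at most one cell~\cite{GM}. So~\eqref{eq:morse} is at most the number of these critical points.

As they are non-degenerate, they are isolated complex solutions on $W$ of the equations of the face together with Jacobian minors. These equations have degree at most $(N+2)\kappa$. By the B\'ezout inequality of~\cite[Proposition~2.3]{HS}, such a system has at most $\deg W\cdot((N+2)\kappa)^j$ isolated solutions on $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(a) and (b)}

We show that each term of Proposition~\ref{p:comp} is at most $C\gamma^{k+1}$. For a compact set $S$, let
\[
\Delta^p(S)=\{(x_0,\dots,x_p)\in S^{p+1}\mid x_a-x_b\in2\e Q\text{ for all }a,b\}\sub\Lambda_{p+1}.
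\]
The $(p+1)$-fold fibered power of $S\times Q\to S+\e Q$ maps onto $\Delta^p(S)$. Its fibers are the boxes $\bigcap_a(x_a+\e Q)$, which are non-empty because these parallel boxes meet pairwise. By (T3) and the Vietoris--Begle theorem, for compact $S'\sub S$ and $j\le k$,
\begin{equation}\label{eq:desc}
b_j(S+\e Q,\ S'+\e Q)\le\sum_{p\le j}b_c\big(\Delta^p(S)\bs\Delta^p(S')\big).
\end{equation}

\medskip\noindent\textbf{The term I.} For $p\le k$, the set $\Delta^p(X_i)$ lies in a linear space of dimension at most $(k+1)(n-k)$. In the algebraic case, it is open and closed in a set given by $C$ inequalities of degree at most $d$. We apply Lemma~\ref{l:morse}, with $W$ the complexified linear space and $\theta=0$. In the definable case, it is a union of atoms of $Cs$ closed sets, and we apply (T1) and Lemma~\ref{l:arr}. In both cases,~\eqref{eq:desc} gives $\mathrm I\le C\gamma^{k+1}$.

\medskip\noindent\textbf{The term II.} Put $S_\mu=V_\mu\bs V_{\mu+1}$, so that $\mathrm{II}=\sum_\mu\dim H^k_c(Z\cap S_\mu)$. In a space of dimension at most $k$, restriction to a closed subset is surjective on $H^k_c$. We may therefore replace $Z$ by any larger closed definable set of dimension at most $k$.

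In the definable case, take the union of the sets $Z^I=\lim P_i^{[m],I}$. There are at most $C\gamma$ of them. By (O1) and (P1), they have dimension at most $k$ and lie in a fixed definable family. Apply Lemma~\ref{l:arr} with $M=Z^I$ to the collection of all $\Gamma_\nu$ and all $Z^{I'}$, and sum over $I$. With (T1), this gives $\mathrm{II}\le C\gamma\cdot\gamma^k$.

In the algebraic case, take the real points of the Zariski closure of $Z$. Apply (D) with $J=[m]$ and $\varpi$ generic. It shows that this closure has dimension at most $k$, and that its $k$-dimensional components $W$ satisfy $\sum\deg W\le\gamma$. These components are defined over $\R$. Restriction to their union is injective on $H^k_c$, since the complement has dimension less than $k$. So we may discard the other components.

For each $W$, choose $k$ coordinates that are algebraically independent on $W$. Each remaining coordinate $x_j$ is related to them by an irreducible real polynomial $\varphi_j$ of degree at most $\deg W$. Let $\mu(W)$ be the first index with $h_{\mu(W)}\not\equiv0$ on $W$. Let $u_W$ be the product of:
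\begin{itemize}
\item the polynomial $h_{\mu(W)}$;
\item the derivatives $\partial\varphi_j/\partial x_j$;
\item for each component $W'\ne W$, a real polynomial of degree at most $\deg W'$ that vanishes on $W'$ but not identically on $W$.
\end{itemize}
Then $\deg u_W\le C\gamma$ and $u_W\not\equiv0$ on $W$. The sets $O_W=W\cap\R^n\cap\{u_W^2>0\}$ are disjoint, they are open in the real locus of $\bigcup W$, and $O_W\sub S_{\mu(W)}$. The complement of their union has dimension less than $k$, so extension by zero is surjective on $H_c^k$ within each $S_\mu$. Lemma~\ref{l:morse}, with the equations $\varphi_j$ and $\theta=0$, now gives
\[
\mathrm{II}\le\sum_Wb_c(O_W)\le C\sum_W\deg W\cdot\gamma^k\le C\gamma^{k+1}.
\]

\medskip\noindent\textbf{The term III.} Fix $i,\e,\eta$. Let $T_r$ be the set of $r$-tuples of pairwise distinct points in $\Delta^{r-1}(P_i)$. Let $T_{r,\mu}\sub T_r$ consist of the tuples that have all entries in $V^\eta_\mu$, but not all in $V^\eta_{\mu+1}$. Apply~\eqref{eq:desc} with $j=k-1$, and split each set according to which entries coincide, as is usual for multiple point spaces~\cite{GoM}. By (T1), it suffices to prove
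\begin{equation}\label{eq:T}
\sum_\mu b_c(T_{r,\mu})\le C\gamma^{k+1}\qquad(1\le r\le k).
\end{equation}

In the definable case, consider the following $C\gamma$ closed subsets of $(\R^n)^r$. Take the pull-backs from each factor of the sets $\Gamma^\eta_\nu$, $P_i^{[m],I}$, $\{f_\nu\ge0\}$ and the unit ball. Add the sets $\{x_a=x_b\}$ and $\{x_a-x_b\in2\e Q\}$. The $T_{r,\mu}$ are pairwise disjoint unions of atoms of this collection. Each of those atoms lies in one of the at most $C\gamma^r$ sets of (P2). Applying Lemma~\ref{l:arr} to the closures of these sets bounds the sum by $C\gamma^r\cdot\gamma^{k+1-r}$.

In the algebraic case,~\eqref{eq:theta} gives
\[
T_{r,\mu}=T_r\cap\{\mu\le\min_a\theta_\eta(x_a)<\mu+1\}.
\]
By (T1), we may split $T_r$ into $r$ pieces, according to the first index $a$ at which the minimum is attained. Consider the $r(m+1)$ equations $F(x_b)=\partial_{e_j}F(x_b)=0$ on $\Lambda_r$. Let $W$ be the union of the components of dimension $k+1-r$ of their complex zero set. Then $\deg W\le d^{r(m+1)}=\gamma^r$. By Lemma~\ref{l:gen}, the equations have independent differentials at all their solutions with distinct entries in the unit ball, and these solutions lie on $W$.

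Since $X_i$ is open and closed in $\{F\ge0\}$, each piece of $T_r$ is open and closed in a set of such solutions given by $C$ inequalities of degree at most $C\gamma$. Lemma~\ref{l:morse} with $\theta=\theta_\eta(x_a)$ bounds its contribution by $C\gamma^r\cdot\gamma^{k+1-r}$. This proves~\eqref{eq:T}, and with it parts (a) and (b). \qed

\subsection{Proof of Theorem~\ref{th:main}(c)}

Use coordinates $(t_0,\dots,t_k,y_1,\dots,y_m)$. The images of a compact set under $(t,y)\mapsto(t,\lambda y)$ all have the same format, and as $\lambda\to0$ they converge to its projection on the $t$-space. So it suffices to construct a projection with large $b_k$.

Let $w\ge2$ be an integer, put $z_j=t_j-\sum_{l=1}^mw^ly_l$, and let
\[
Y=\bigcup_{j=0}^k\big\{(t,y)\ \big|\ y_1,\dots,y_m,z_j\in\{0,\dots,w-1\}\big\}.
\]
By expansion in base $w$, the projection of $Y$ is the union of the hyperplanes $t_j=c$, for the integers $0\le c<w^{n-k}$. Let $B$ be a large closed box or ball. The projection $L$ of $Y\cap B$ has dimension $k$, and it contains the $k$-skeleton of the unit grid in $[0,w^{n-k}-1]^{k+1}$. Therefore
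\[
b_k(L)\ge(w^{n-k}-1)^{k+1}\ge(w/2)^{(k+1)(n-k)}.
\]

If $s\ge3n$, take $w=d\lfloor s/(3n)\rfloor$ and let $B$ be a box. Each of the $n$ linear forms $y_l,z_j$ requires $\lfloor s/(3n)\rfloor$ polynomials of degree $d$, and $B$ requires $2n$ linear ones. The total is at most $s$.

If $s<3n$, take $w=\lfloor d/(2n)\rfloor$ and $B=\{|x|\le R\}$. With $g(u)=\prod_{c=0}^{w-1}(u-c)$, the single inequality
\[
\prod_{j=0}^k\Big(g(z_j)^2+\sum_lg(y_l)^2\Big)\le\tau(R^2-|x|^2)
\]
has degree at most $d$. It defines compact sets that decrease to $Y\cap B$ as $\tau\to0$, and we let $\tau$ and $\lambda$ tend to $0$ together.

In both cases, $sd\ge12n^2$ implies $w\ge2$ and $w\ge sd/(12n^2)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

Replace the fibers by the sets $X(\tau,\tau')$ of section~\ref{s:pert}. These still lie in a definable family. They are given by \emph{closed} formulas, that is, unions of intersections of weak inequalities, on $4s+1$ functions. Now apply Theorem~\ref{th:slice}. In affine coordinates on $E_{\mathbf j}$, each slice is given by a closed formula in at most $n+k(n-k)=N$ variables, on at most $6(k+1)s$ functions. Their degrees are at most $\max(d,2)$ in the algebraic case. In the Pfaffian case they are at most $\max(\beta,2)$, in a chain of degree $\alpha$ and length at most $(k+1)\ell$.

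A closed formula on $s'$ polynomials of degree $d'$ in $N$ variables defines a set of total Betti number at most $O(s'd')^N$~\cite{B99}. For Pfaffian format $(N,\ell',\alpha,\beta',s')$ on $\R^N$, the corresponding bound~\cite{Z99} is
\[
2^{\ell'(\ell'-1)/2}\,s'^N\,O(N(\alpha+\beta'))^{N+\ell'}.
\]
There are at most $2(k+1)^{k+1}$ slices, and $k+1\le N\le(k+1)n$. Both estimates follow. \qed

\end{document}
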